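# A tent cutoff proof of the Mathai–Shubin semiclassical approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathai and Shubin proved that the von Neumann spectral density function of a periodic magnetic Schrödinger operator with nondegenerate wells is approximated by the counting function of a direct sum of harmonic oscillators, with error $O(\mu^{1/5})$ in the energy. We give a short, self-contained proof. It uses one fixed cutoff, the tent function $1-|x|/\rho$, whose slope absorbs the error made in freezing the coefficients. The analysis then reduces to two applications of the triangle inequality. The proof gives the optimal error $O(\mu^{1/2})$, and a comparison valid up to energies of order $1/\mu$.

## 1. Statement

Let $M$ be a closed connected Riemannian $n$-manifold, $X$ its universal cover, $g$ the lifted metric, and $\Gamma$ the deck group. Let $A$ be a smooth real 1-form on $X$ such that $dA$ is $\Gamma$-invariant. Let $V\ge0$ be a smooth $\Gamma$-invariant function of *Morse type*: it has at least one zero, and near each zero $\bar x$ it satisfies $V(x)\ge c|x-\bar x|^2$ for some $c>0$. For $\mu>0$ put
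$$H=\mu\,(d+iA)^*(d+iA)+\mu^{-1}V .$$
This is the usual self-adjoint operator in $L^2(X)$, obtained by closing its quadratic form on $C_c^\infty(X)$.

Let $F$ be a measurable fundamental domain for $\Gamma$, and let $\|\cdot\|_{HS}\in[0,\infty]$ denote the Hilbert–Schmidt norm. With $E(\lambda)=1_{(-\infty,\lambda]}(H)$, the spectral density function is
$$N_\Gamma(\lambda;H)=\operatorname{Tr}_\Gamma E(\lambda)=\operatorname{Tr}\big(1_FE(\lambda)1_F\big)=\|E(\lambda)1_F\|_{HS}^2 .$$

The zeros of $V$ are isolated, so they form finitely many $\Gamma$-orbits. Choose representatives $\bar x_1,\dots,\bar x_\ell$ and coordinates centred at each. The *model operator* is $K=K_1\oplus\dots\oplus K_\ell$, where
$$K_j=-\sum_{i,k}g^{ik}(\bar x_j)\,\partial_i\partial_k+\frac12\sum_{i,k}\partial_i\partial_kV(\bar x_j)\,x_ix_k\qquad\text{in }L^2(\mathbb R^n).$$
The Hessians are positive definite, so $K$ has discrete spectrum. Let $\alpha_1<\alpha_2<\cdots$ be its distinct eigenvalues and $r_1,r_2,\dots$ their multiplicities. Put $N(\lambda;K)=\sum_{\alpha_p\le\lambda}r_p$.

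**Theorem 1.** *There is a constant $C_0>0$, depending only on $g,A,V$, with the following property. Let $\mu>0$, $\varepsilon=C_0\sqrt\mu$ and $0\le\lambda<\varepsilon^{-2}$, and put*
$$\Phi(\lambda)=\left(\frac{\sqrt\lambda+\varepsilon}{1-\varepsilon\sqrt\lambda}\right)^{2}.$$
*Then*
$$N_\Gamma(\lambda;H)\le N(\Phi(\lambda);K)\qquad\text{and}\qquad N(\lambda;K)\le N_\Gamma(\Phi(\lambda);H).$$

The next theorem is a direct consequence. For $\kappa=1/5$ it is the main theorem of Mathai and Shubin [MS, Theorem 2.1], together with their theorem on the existence of spectral gaps.

**Theorem 2.** *Let $0<\kappa\le1/2$. For every $R>0$ there are $C,\mu_0>0$ such that the following hold for $0<\mu<\mu_0$.*

1. *For all $\lambda\le R$,*
$$N(\lambda-C\mu^\kappa;K)\le N_\Gamma(\lambda;H)\le N(\lambda+C\mu^\kappa;K).$$
2. $\operatorname{spec}(H)\cap(-\infty,R]\subset\bigcup_p(\alpha_p-C\mu^\kappa,\alpha_p+C\mu^\kappa)$.
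3. *If $\alpha_p\le R$, then $N_\Gamma(\alpha_p+C\mu^\kappa;H)-N_\Gamma(\alpha_p-C\mu^\kappa;H)=r_p$.*

*Consequently, each $z\in\mathbb C\setminus\operatorname{spec}(K)$ is in the resolvent set of $H$ for all small $\mu$. If $z$ is real and lies between two eigenvalues of $K$, it lies in a spectral gap of $H$ for all small $\mu$. The number of gaps tends to infinity as $\mu\to0$.*

## 2. Earlier proofs, and what is new

For finitely many wells the harmonic approximation is classical; see Witten [W], Simon [Si], Helffer–Sjöstrand [HS] and [CFKS, Chapter 11]. Shubin [Sh] proved its $L^2$ version on covering spaces. For the magnetic operator above I know of two proofs.

**Mathai–Shubin [MS]**, following [Sh], prove the two bounds by different methods. The lower bound uses truncated oscillator eigenfunctions and almost-orthogonality estimates. The upper bound uses the IMS localization formula and a perturbation of finite von Neumann rank. The cutoffs live at scale $\mu^{s}$. Balancing the errors $\mu^{3s-1}$ and $\mu^{1-2s}$ gives $s=2/5$ and the exponent $1/5$.

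**Kordyukov–Mathai–Shubin [KMS]** gave a second proof of the existence of gaps and of the value of the trace in them. It is the most streamlined earlier approach that I know. It treats $H$ and the model symmetrically, and intertwines their spectral projections by a cutoff and a polar decomposition. Its analytic core is an abstract theorem, restated in [K, §1]. Applying that theorem requires:

- a shrinking cutoff $J$ and its complement $(1-J^2)^{1/2}$;
- the double commutator bounds of the IMS method for both cutoffs;
- a lower bound for each operator away from the wells;
- local comparisons of norms and forms, with errors that depend on the scale of the cutoff.

The paper [KMS] also proves a $K$-theoretic refinement, which is not treated here.

There are also finer methods for infinitely many wells, based on Agmon estimates and approximate resolvents. They locate the spectrum exponentially close to that of one-well problems. See Carlsson [C], and Helffer–Kordyukov [HK] for magnetic wells.

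**What is borrowed.** The symmetric treatment and the use of polar decomposition come from [KMS]. Comparing spectra through a map that nearly preserves norm and energy is a standard form of min–max; see for example [EP]. Lemma 4 below is a standard property of the $\Gamma$-dimension [A], and we include its proof.

**What is new.** Lemma 3 replaces all the localization analysis in both proofs. The usual cutoff equals $1$ near the well, and is made to shrink so that freezing the coefficients costs little. We use instead the fixed function $\chi=1-|x|/\rho$. Freezing the coefficients costs a factor at most $1+|x|/\rho$, and
$$\chi^2\,(1+|x|/\rho)\le1 .$$
So the freezing error disappears pointwise. The price is a loss of norm, which the potential energy controls because $1-\chi^2\le C\sqrt V$. I have not seen this device used for the harmonic approximation.

The resulting proof has no partition of unity, IMS formula, quasimodes, auxiliary perturbation, resolvent or heat kernel estimates, or scale to choose. Beyond calculus it uses only basic facts about closed forms, the spectral theorem and polar decomposition. It also gives more than [MS]: the uniform comparison of Theorem 1, and the exponent $1/2$. That exponent is the one suggested by the classical expansions [HS], and §5 shows that it cannot be improved.

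## 3. Proof of Theorem 1

### 3.1. Notation for the two operators

Write $(X_1,g_1,A_1,V_1)=(X,g,A,V)$.

Let $Y$ be the disjoint union of $\ell$ copies of $\mathbb R^n$. Give the $j$-th copy the constant metric $g(\bar x_j)$ and the quadratic potential of $K_j$. Let $X_0=\Gamma\times Y$, with the resulting metric $g_0$ and potential $V_0$, and with $A_0=0$. The group $\Gamma$ acts on the first factor by left multiplication.

For $a\in\{0,1\}$ put $\nabla_a=d+iA_a$ and
$$q_a(u)=\int_{X_a}\big(\mu|\nabla_au|_a^2+\mu^{-1}V_a|u|^2\big)\,dv_a ,$$
where $|\cdot|_a$ and $dv_a$ are the norm and volume of $g_a$. Close this form on $C_c^\infty(X_a)$. By mollification, its domain contains all compactly supported Lipschitz functions. Let $H_a$ be the associated operator and $E_a(\lambda)=1_{(-\infty,\lambda]}(H_a)$.

Then $H_1=H$. The substitution $x=\sqrt\mu\,y$ turns $H_0$ into a direct sum of copies of $K$, one on each $\{\gamma\}\times Y$. So, with the fundamental domains $F_1=F$ and $F_0=\{e\}\times Y$,
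$$\|E_1(\lambda)1_{F_1}\|_{HS}^2=N_\Gamma(\lambda;H),\qquad \|E_0(\lambda)1_{F_0}\|_{HS}^2=N(\lambda;K).\tag{1}$$

We recall the magnetic translations. Since $X$ is simply connected, $\gamma^*A-A=d\psi_\gamma$ for some smooth real function $\psi_\gamma$. Put
$$(T_{1,\gamma}u)(\gamma x)=e^{-i\psi_\gamma(x)}u(x).$$
The function $\gamma^*\psi_\beta+\psi_\gamma-\psi_{\beta\gamma}$ has zero differential. Hence $T_{1,\beta}T_{1,\gamma}=\sigma(\beta,\gamma)T_{1,\beta\gamma}$ for constants $\sigma(\beta,\gamma)$ of modulus one. Associativity gives $\sigma(\alpha,\beta)\sigma(\alpha\beta,\gamma)=\sigma(\alpha,\beta\gamma)\sigma(\beta,\gamma)$. On $X_0$ put
$$(T_{0,\beta}u)(\beta\gamma,y)=\sigma(\beta,\gamma)\,u(\gamma,y).$$
For both values of $a$, the operator $T_{a,\gamma}$ is translation by $\gamma$ times a smooth function of modulus one, and
$$T_{a,\beta}T_{a,\gamma}=\sigma(\beta,\gamma)T_{a,\beta\gamma},\qquad |\nabla_aT_{a,\gamma}u|_a(\gamma x)=|\nabla_au|_a(x).\tag{2}$$
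Thus $T_{a,\gamma}$ is unitary and preserves $q_a$, so it commutes with $E_a(\lambda)$.

From now on, $(a,b)$ is either $(0,1)$ or $(1,0)$. A bounded operator $S:L^2(X_a)\to L^2(X_b)$ is called *equivariant* if $T_{b,\gamma}ST_{a,\gamma}^{-1}=S$ for all $\gamma$.

### 3.2. The tent cutoff

**Lemma 3.** *There are an equivariant operator $J:L^2(X_a)\to L^2(X_b)$ and a constant $C_0$, both independent of $\mu$, such that $J$ maps $\operatorname{Dom}q_a$ into $\operatorname{Dom}q_b$ and, with $\varepsilon=C_0\sqrt\mu$,*
$$\|Ju\|\ge\|u\|-\varepsilon\,q_a(u)^{1/2},\tag{3}$$
$$q_b(Ju)^{1/2}\le q_a(u)^{1/2}+\varepsilon\|u\|\tag{4}$$
*for all $u\in\operatorname{Dom}q_a$.*

*Proof.* **Construction.** Let $B$ be the disjoint union of the $\ell$ coordinate balls $\{|x|\le\rho\}$. Regard $B$ both as a subset of $X_1$ and as a subset of $\{e\}\times Y\subset X_0$. For small $\rho$, its translates are pairwise disjoint in both spaces.

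Write $dv_a=m_a\,dx$ in the coordinates. The three ratios
$$\frac{m_1}{m_0},\qquad\frac{|\xi|_1^2\,m_1}{|\xi|_0^2\,m_0},\qquad\frac{V_1m_1}{V_0m_0}\tag{5}$$
are $1+O(|x|)$ as $x\to0$, uniformly in the complex covector $\xi\ne0$. For the third, use $V_1-V_0=O(|x|^3)$ and $V_0\ge c|x|^2$. So near $0$ these ratios and their reciprocals are at most $1+L|x|$ for some $L>0$.

Fix $\rho\le1/L$ so small that this bound holds on $B$, and put
$$\chi(x)=1-|x|/\rho\qquad(x\in B).$$
Since $(1-t)^2(1+t)\le1$ for $0\le t\le1$, we have on $B$, for both choices of $(a,b)$,
$$\chi^2m_b\le m_a,\qquad \chi^2|\xi|_b^2\,m_b\le|\xi|_a^2\,m_a,\qquad\chi^2V_bm_b\le V_am_a.\tag{6}$$

Define
$$J=\sum_{\gamma\in\Gamma}T_{b,\gamma}\,\chi\,T_{a,\gamma}^{-1}.$$
Here the middle factor restricts a function on $X_a$ to $B$, multiplies it by $\chi$, and extends it by zero to $X_b$. The terms of $Ju$ have disjoint supports. Writing $u_\gamma=(T_{a,\gamma}^{-1}u)|_B$, we therefore have
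$$\|Ju\|^2=\sum_\gamma\int_B\chi^2|u_\gamma|^2\,dv_b.\tag{7}$$
By (6), $\|J\|\le1$. In $T_{b,\beta}JT_{a,\beta}^{-1}$ the factors $\sigma(\beta,\gamma)$ and $\sigma(\beta,\gamma)^{-1}$ from (2) cancel, and the sum is merely reindexed. So $J$ is equivariant.

**Proof of (3).** Extend $\chi$ to a $\Gamma$-invariant function $\tilde\chi$ on $X_a$ that vanishes outside $\Gamma B$. For $C_0$ large enough,
$$0\le 1-\tilde\chi^2\le C_0\sqrt{V_a}\qquad\text{on }X_a.\tag{8}$$
Indeed, on $B$ we have $1-\chi^2\le2|x|/\rho$ and $V_a\ge c|x|^2$. Outside $\Gamma B$, the function $V_a$ has a positive lower bound. This follows from compactness of $M$ if $a=1$, and from positive definiteness if $a=0$.

By (6) with $a$ and $b$ exchanged, $m_b\ge\chi^2m_a$. So (7), the triangle inequality and (8) give
$$\|Ju\|\ge\|\tilde\chi^2u\|\ge\|u\|-C_0\|\sqrt{V_a}\,u\|\ge\|u\|-C_0\sqrt\mu\;q_a(u)^{1/2}.$$

**Proof of (4).** First let $u\in C_c^\infty(X_a)$. Then $Ju$ is Lipschitz with compact support, so it lies in $\operatorname{Dom}q_b$. Almost everywhere on $B$,
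$$\nabla_b(\chi u_\gamma)=\chi\nabla_au_\gamma+\omega\,u_\gamma,\qquad \omega=d\chi+i\chi\,(A_b-A_a).$$
The 1-form $\omega$ is bounded on the compact set $B$, and it depends on neither $\gamma$ nor $\mu$. Enlarge $C_0$ so that $|\omega|_b^2\,m_b\le C_0^2\,m_a$. By (2),
$$q_b(Ju)=\sum_\gamma\int_B\big(\mu\,|\chi\nabla_au_\gamma+\omega u_\gamma|_b^2+\mu^{-1}V_b|\chi u_\gamma|^2\big)\,dv_b .$$
The triangle inequality gives
$$q_b(Ju)^{1/2}\le\Big(\sum_\gamma\int_B\chi^2\big(\mu|\nabla_au_\gamma|_b^2+\mu^{-1}V_b|u_\gamma|^2\big)dv_b\Big)^{1/2}+\Big(\mu\sum_\gamma\int_B|\omega|_b^2|u_\gamma|^2dv_b\Big)^{1/2}.$$
By (6) and (2), the first term is at most $q_a(u)^{1/2}$. The second is at most $C_0\sqrt\mu\,\|u\|$. This proves (4) on $C_c^\infty(X_a)$.

For general $u\in\operatorname{Dom}q_a$, take $u_k\in C_c^\infty(X_a)$ converging to $u$ in the form norm. Then $Ju_k\to Ju$ in $L^2$, and by (4) the sequence $Ju_k$ is Cauchy in the form norm of $q_b$. Since $q_b$ is closed, $Ju\in\operatorname{Dom}q_b$ and (4) passes to the limit. ∎

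We take one constant $C_0$ that works for both choices of $(a,b)$.

### 3.3. Counting

**Lemma 4.** *Let $P$ and $Q$ be orthogonal projections in $L^2(X_a)$ and $L^2(X_b)$. Suppose an equivariant operator $S$ satisfies $\ker S=\ker P$ and $\operatorname{Ran}S\subset\operatorname{Ran}Q$. Then $\|P1_{F_a}\|_{HS}\le\|Q1_{F_b}\|_{HS}$.*

*Proof.* Let $S=W|S|$ be the polar decomposition. By its uniqueness, the partial isometry $W$ is equivariant. Also $W^*W=P$ and $W=QW$. Conjugating by the magnetic translations gives $\|1_{\gamma F_b}W1_{F_a}\|_{HS}=\|1_{F_b}W1_{\gamma^{-1}F_a}\|_{HS}$. Hence
$$\|P1_{F_a}\|_{HS}^2=\|W1_{F_a}\|_{HS}^2=\sum_\gamma\|1_{\gamma F_b}W1_{F_a}\|_{HS}^2=\sum_\gamma\|1_{F_b}W1_{\gamma^{-1}F_a}\|_{HS}^2=\|1_{F_b}W\|_{HS}^2 .$$
All terms are nonnegative, so no finiteness assumption is needed. Finally,
$$\|1_{F_b}W\|_{HS}=\|1_{F_b}QW\|_{HS}\le\|1_{F_b}Q\|_{HS}=\|Q1_{F_b}\|_{HS}.\qquad∎$$

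*Proof of Theorem 1.* Let $P=E_a(\lambda)$ and $Q=E_b(\Phi(\lambda))$. A unit vector $u\in\operatorname{Ran}P$ has $q_a(u)\le\lambda$. By Lemma 3,
$$\|Ju\|\ge1-\varepsilon\sqrt\lambda>0,\qquad q_b(Ju)\le(\sqrt\lambda+\varepsilon)^2\le\Phi(\lambda)\|Ju\|^2 .$$
By the spectral theorem, every nonzero $v\in\ker Q\cap\operatorname{Dom}q_b$ satisfies $q_b(v)>\Phi(\lambda)\|v\|^2$. Therefore $QJu\ne0$.

So the equivariant operator $S=QJP$ has kernel $\ker P$, and Lemma 4 applies. By (1), the choices $(a,b)=(1,0)$ and $(a,b)=(0,1)$ give the two inequalities of the theorem. ∎

## 4. Proof of Theorem 2

Take $\mu\le1$ so small that $\varepsilon\sqrt{R+1}\le1/2$. For $0\le\lambda\le R+1$,
$$\sqrt{\Phi(\lambda)}-\sqrt\lambda=\frac{\varepsilon(1+\lambda)}{1-\varepsilon\sqrt\lambda}\le2\varepsilon(R+2).$$
Hence $\Phi(\lambda)\le\lambda+\delta$, where $\delta=C_1\sqrt\mu$ and $C_1$ depends only on $C_0$ and $R$. Both counting functions vanish on $(-\infty,0)$. So Theorem 1, applied at $\lambda$ and at $\lambda-\delta$, gives
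$$N(\lambda-\delta;K)\le N_\Gamma(\lambda;H)\le N(\lambda+\delta;K)\qquad(\lambda\le R+1).\tag{9}$$
In particular,
$$N_\Gamma(\lambda;H)=N(\lambda;K)\quad\text{if }\lambda\le R+1\text{ and }\operatorname{dist}(\lambda,\operatorname{spec}K)>\delta.\tag{10}$$

Put $C=2C_1$ and $\eta=C\mu^\kappa$, so that $\eta\ge2\delta$. Then (9) gives assertion 1.

For assertion 2, let $\lambda\le R$ and $\operatorname{dist}(\lambda,\operatorname{spec}K)\ge\eta$. By (10), $N_\Gamma(\cdot\,;H)$ is finite and constant near $\lambda$. So the spectral projection $P$ of $H$ for a small interval around $\lambda$ satisfies $\|P1_F\|_{HS}=0$. Conjugating by $T_{1,\gamma}$ gives $P1_{\gamma F}=0$ for every $\gamma$. Thus $P=0$, and $\lambda\notin\operatorname{spec}H$.

For assertion 3, decrease $\mu_0$ so that $\eta<1$ and each of the finitely many $\alpha_p\le R$ is at distance more than $2\eta$ from the other eigenvalues of $K$. Then apply (10) at $\alpha_p\pm\eta$.

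For the last statements, nonreal $z$ are in the resolvent set because $H$ is self-adjoint. By assertion 2, any fixed real $z\notin\operatorname{spec}K$ is in the resolvent set for small $\mu$. By assertion 3, any fixed neighbourhood of any $\alpha_p$ meets $\operatorname{spec}H$ for small $\mu$. Given $k$ and points $z_p\in(\alpha_p,\alpha_{p+1})$ for $1\le p\le k$, these points therefore lie in $k$ distinct bounded components of $\mathbb R\setminus\operatorname{spec}H$ for all small $\mu$. ∎

## 5. Two complements

Neither is needed for Theorems 1 and 2.

### 5.1. Adding a zeroth-order term

Mathai and Shubin remark that one may add a smooth real $\Gamma$-invariant function $U$ to $H$. The operator $K_j$ is then replaced by $K_j+U(\bar x_j)$. Our proof covers this case.

Adding a constant to $U$ shifts both spectra equally, so we may assume $U\ge1$. Let $U_1=U$, and let $U_0=U(\bar x_j)$ on the $j$-th copies of $\mathbb R^n$. Add $\int U_a|u|^2dv_a$ to $q_a$, and add the fourth ratio $U_1m_1/(U_0m_0)=1+O(|x|)$ to (5). Then (6) also contains $\chi^2U_bm_b\le U_am_a$, which handles the new term in the proof of (4). Nothing else changes, so Theorem 2 holds for $H+U$.

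### 5.2. The exponent 1/2 is optimal

It is well known that half-integer powers occur in the expansions of degenerate levels [HS]. The standard example is the $1:2$ Fermi resonance, and we include the computation.

**Proposition 5.** *In general, assertion 2 of Theorem 2 fails for every $\kappa>1/2$.*

*Proof.* Let $M=\mathbb R^2/\mathbb Z^2$ be the flat torus and $A=0$. Choose $V$ positive outside $\mathbb Z^2$ and equal to $x^2+4y^2+w$ near $0$, where $w=x^2y$.

The operator $K=-\Delta+x^2+4y^2$ has eigenvalues $3+2k+4l$, for integers $k,l\ge0$. Put $G=e^{-x^2/2-y^2}$. The eigenspace for the eigenvalue $7$ has the orthonormal basis
$$\phi_1=c_1(2x^2-1)G,\qquad\phi_2=c_2\,yG,\qquad c_1,c_2>0 .$$
Parity in $y$ gives $(w\phi_1,\phi_1)=(w\phi_2,\phi_2)=0$. The number $\theta=(w\phi_1,\phi_2)$ is positive, because $\int(2x^4-x^2)e^{-x^2}dx=\sqrt\pi$.

Let $\phi=\phi_1+\phi_2$. Then $(w-\theta)\phi$ is orthogonal to $\ker(K-7)$. It is a polynomial times $G$, hence a finite combination of eigenfunctions of $K$. So there is a function $h$, again a polynomial times $G$, with $(K-7)h=-(w-\theta)\phi$. The function $f=\phi+\sqrt\mu\,h$ satisfies
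$$\big(K+\sqrt\mu\,w-7-\theta\sqrt\mu\big)f=\mu\,(w-\theta)h .$$

Fix $\zeta\in C_c^\infty(\mathbb R^2)$ equal to $1$ near $0$ and supported where $V=x^2+4y^2+w$. Put $u=\zeta\,\mu^{-1/2}f(\cdot/\sqrt\mu)$. The errors caused by $\zeta$ are exponentially small in $1/\mu$. Hence $\|u\|\to\sqrt2$ and $\|(H-7-\theta\sqrt\mu)u\|=O(\mu)$.

By the spectral theorem, $\operatorname{spec}H$ contains a point $7+\theta\sqrt\mu+O(\mu)$. This contradicts assertion 2 with $R=8$ and any $\kappa>1/2$. ∎

## References

[A] M. F. Atiyah, *Elliptic operators, discrete groups and von Neumann algebras*, Astérisque 32–33 (1976), 43–72.

[C] U. Carlsson, *An infinite number of wells in the semi-classical limit*, Asymptotic Anal. 3 (1990), 189–214.

[CFKS] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators with Application to Quantum Mechanics and Global Geometry*, Springer, 1987.

[EP] P. Exner and O. Post, *Convergence of spectra of graph-like thin manifolds*, J. Geom. Phys. 54 (2005), 77–115.

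[HK] B. Helffer and Yu. A. Kordyukov, *Semiclassical asymptotics and gaps in the spectra of periodic Schrödinger operators with magnetic wells*, Trans. Amer. Math. Soc. 360 (2008), 1681–1694; arXiv:math/0601366.

[HS] B. Helffer and J. Sjöstrand, *Multiple wells in the semi-classical limit I*, Comm. Partial Differential Equations 9 (1984), 337–408.

[K] Yu. A. Kordyukov, *Spectral gaps for periodic Schrödinger operators with strong magnetic fields*, Comm. Math. Phys. 253 (2005), 371–384; arXiv:math/0311200.

[KMS] Yu. Kordyukov, V. Mathai and M. Shubin, *Equivalence of spectral projections in semiclassical limit and a vanishing theorem for higher traces in K-theory*, J. Reine Angew. Math. 581 (2005), 193–236; arXiv:math/0305189.

[MS] V. Mathai and M. Shubin, *Semiclassical asymptotics and gaps in the spectra of magnetic Schrödinger operators*, Geom. Dedicata 91 (2002), 155–173; arXiv:math/0102021.

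[Sh] M. A. Shubin, *Semiclassical asymptotics on covering manifolds and Morse inequalities*, Geom. Funct. Anal. 6 (1996), 370–409.

[Si] B. Simon, *Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions*, Ann. Inst. H. Poincaré Sect. A 38 (1983), 295–308.

[W] E. Witten, *Supersymmetry and Morse theory*, J. Differential Geom. 17 (1982), 661–692.
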